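# The exact moment–entropy condition in the invariance principle for martingale-difference random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Machkouri and Ouchti proved a set-indexed invariance principle for stationary martingale-difference fields with bounded conditional variance. We replace boundedness by an integrability condition matched to the entropy of the indexing class, and show that this condition is necessary as well as sufficient. For quadrants in dimension $d\ge2$, the invariance principle holds for all lexicographic martingale-difference fields with a given law of $|X|$ if and only if
$$\int_2^\infty\Big(\frac{E[X^2\mathbf 1_{|X|>x}]}{\log x}\Big)^{1/2}\frac{dx}{x}<\infty .$$
In particular, finite variance is not enough. The same condition suffices for every Vapnik–Chervonenkis class. For polynomial entropy the exact condition is a Lorentz moment. We also prove a self-normalized invariance principle for martingale differences with infinite variance, and weaken the known moment conditions for functions of i.i.d. fields.

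## 1. Setting and previous results

Let $(T^i)_{i\in\mathbb Z^d}$ be a measure-preserving action on a probability space, with invariant $\sigma$-field $\mathcal I$. Write $Y_i=Y\circ T^i$. Let $\mathcal F_i=T^{-i}\mathcal F_0$ be $\sigma$-fields that increase in the lexicographic order, and let $e=(0,\dots,0,1)$.

An integrable $X$ is a *martingale difference* if it is $\mathcal F_e$-measurable and $E(X|\mathcal F_0)=0$. The choice $\mathcal F_i=\sigma(X_j:j<_{\rm lex}i)$ gives the definition in [EO]. We assume that $X$ is not a.s. zero. For $X\in L^2$, put
$$\sigma=E(X^2|\mathcal F_0)^{1/2}.$$

Let $\lambda$ be Lebesgue measure, $\Lambda_n=\{1,\dots,n\}^d$, $N=n^d$ and $R_i=\prod_q(i_q-1,i_q]$. For Borel $A\subset[0,1]^d$ set
$$S_n(A)=\sum_{i\in\Lambda_n}\lambda(nA\cap R_i)X_i,\qquad U_n^2=\sum_{i\in\Lambda_n}X_i^2 .$$
For a class $\mathcal A$ of such sets, $C(\mathcal A)$ is the space of bounded functions that are uniformly continuous for $\rho(A,B)=\lambda(A\triangle B)^{1/2}$, with the supremum norm. The Brownian motion $W$ is the centered Gaussian process with covariance $\lambda(A\cap B)$. Let $H$ and $H_{[\,]}$ be the metric and bracketing entropies of $(\mathcal A,\rho)$. By Dudley's theorem, $W$ has a version in $C(\mathcal A)$ if $\int_0^1\sqrt H<\infty$.

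To my knowledge, the best previous results are the following.

* **Independent fields.** Suppose $\int_0^1\sqrt{H_{[\,]}}<\infty$. Then finite variance suffices [Ba, AP]. With the normalization $U_n$, it suffices that $X$ be centered and in the domain of attraction of the normal law [EO, Theorem 2].
* **Martingale differences, general classes.** The invariance principle holds for bounded $X$ if $\int_0^1\sqrt H<\infty$ [De], and under exponential moments with stronger entropy conditions [E]. It holds for bounded $\sigma$ if $\int_0^1\sqrt{H_{[\,]}}<\infty$ [EO, Theorem 1]. No finite moment suffices for all such classes [EV].
* **Martingale differences, quadrants $[0,x]$.** A moment of order $2+\delta$ suffices [De]. Finite variance gives the central limit theorem (see [Co]). It gives the invariance principle under additional structure, such as a stronger martingale property [PR] or commuting filtrations generated by an i.i.d. field [VW]. See [CDM] for recent work on commuting filtrations.
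* **Functions of i.i.d. fields.** El Machkouri, Volný and Wu [EVW, Theorem 2] treat Vapnik–Chervonenkis (VC) classes of index $V$ under an $L^p$ dependence condition with $p>2(V-1)$. They treat larger classes under exponential moments. Related results are in [BD, KVW]. The restriction $p>2(V-1)$ is still used in [BKP, Remark 3.8].

## 2. Results

A *scale* is a sequence $\mathbf t$ with $1=t_0>t_1>\cdots\to0$. We use it to measure the size of a class.

* $\mathcal A$ is **$\mathbf t$-covered** if, for some $C$ and every $k$, there are at most $\exp(C2^k)$ Borel sets such that each $A\in\mathcal A$ satisfies $\lambda(A\triangle A')\le t_k$ for one of them, $A'$.
* $\mathcal A$ is **$\mathbf t$-bracketed** if, for some $C$ and every $k$, there are at most $\exp(C2^k)$ Borel pairs $(A^-,A^+)$ with $\lambda(A^+\setminus A^-)\le t_k$ such that each $A\in\mathcal A$ satisfies $A^-\subset A\subset A^+$ for one of them.

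A bracketed class is covered. No regularity of boundaries is assumed.

For a random variable $Y$, let $Q_Y(u)=\inf\{x\ge0:P(|Y|>x)\le u\}$ and define
$$K_Y(t)=\Big(\int_0^tQ_Y(u)^2\,du\Big)^{1/2},\qquad \|Y\|_{\mathbf t}=\sum_{k\ge0}2^{k/2}K_Y(t_k).$$
We also write $\|\nu\|_{\mathbf t}$ when $|Y|$ has law $\nu$.

**Theorem 1 (sufficiency).** *Let $X\in L^2$ be a martingale difference and $\eta=E(X^2|\mathcal I)$. Assume one of the following:*

*(a) $\mathcal A$ is $\mathbf t$-covered and $\|X\|_{\mathbf t}<\infty$;*

*(b) $\mathcal A$ is $\mathbf t$-bracketed and $\|\sigma\|_{\mathbf t}<\infty$.*

*Then $(N^{-1/2}S_n,\,U_n^2/N)\Rightarrow(\sqrt\eta\,W,\eta)$ in $C(\mathcal A)\times\mathbb R$, with $W$ independent of $\eta$. If $\eta>0$ a.s., then $S_n/U_n\Rightarrow W$.*

By the usual discretization, $\int_0^1\sqrt{H_{[\,]}}<\infty$ exactly when $\mathcal A$ is $\mathbf t$-bracketed for some scale with $\sum2^{k/2}t_k^{1/2}<\infty$. The same holds for $H$ and coverings. Since $K_\sigma(t)\le\|\sigma\|_\infty\sqrt t$, part (b) contains [EO, Theorem 1]. (The deterministic variance stated there should read $\eta$ in the non-ergodic case.)

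For the converse, call $X$ a **$\nu$-field** if the action is the shift of an i.i.d. field and $X=\sigma\varepsilon$, where $\sigma\geq0$ is $\mathcal F_0$-measurable with law $\nu$, and $\varepsilon$ is an $\mathcal F_e$-measurable fair sign independent of $\mathcal F_0$. Such an $X$ is a mixing martingale difference, and both $|X|$ and its conditional standard deviation have law $\nu$.

Say that $X$ is *unbounded over $\mathcal A$* if the sequence $\sup_{\mathcal A}|N^{-1/2}S_n|$ is not bounded in probability. For a square-integrable $\nu$-field, this rules out tightness under both the standard normalization and self-normalization.

Let $\boldsymbol\ell$ be the scale $\ell_k=2^{1-2^k}$.

**Theorem 2 (necessity).** *Below, $\nu$ denotes a law on $[0,\infty)$ with finite second moment.*

*(a) Let $d\ge1$ and $\log(1/t_k)=O(2^k)$. There is a $\mathbf t$-bracketed class $\mathcal A_{\mathbf t}$ of finite unions of boxes such that, for every $\nu$ with $\|\nu\|_{\mathbf t}=\infty$, some $\nu$-field is unbounded over $\mathcal A_{\mathbf t}$.*

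*(b) Let $d\ge2$. For every $\nu$ with $\|\nu\|_{\boldsymbol\ell}=\infty$, some $\nu$-field is unbounded over the quadrants.*

*(c) Let $d=2$. For every $\nu$ with infinite fourth moment, some $\nu$-field is unbounded over the convex sets.*

The restriction in (a) says only that the entropy bound is at least logarithmic. Subject to it, both conditions of Theorem 1 are exact for every scale and every law. The two most common cases are explicit.

**Corollary 3.** *Let $Y\ge0$ be square-integrable with law $\nu$. In the two equivalences below, "with law $\nu$" may refer either to $|X|$ or to $\sigma$.*

*(i) For $d\ge2$, the invariance principle over quadrants holds for all martingale differences with law $\nu$ if and only if*
$$\int_2^\infty\Big(\frac{E[Y^2\mathbf 1_{Y>x}]}{\log x}\Big)^{1/2}\frac{dx}x<\infty. \tag{1}$$
*If $|X|$ satisfies (1), the invariance principle holds over every VC class. The condition $E[Y^2\log Y(\log\log Y)^{1+\delta};\,Y>3]<\infty$ implies (1) when $\delta>0$, but not when $\delta=0$.*

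*(ii) Let $0<r<1$ and $p=2/(1-r)$. The invariance principle holds for all martingale differences with law $\nu$ and all classes with $H_{[\,]}(\epsilon)=O(\epsilon^{-2r})$ if and only if $Y\in L^{p,1}$, that is,*
$$\int_0^\infty P(Y>x)^{1/p}\,dx<\infty .$$

Planar convex sets have $r=1/2$. Subgraphs of functions in an $\alpha$-Hölder ball on $[0,1]^{d-1}$, with $\alpha>d-1$, have $r=(d-1)/\alpha$ [vdVW, §2.7]. Thus for planar convex sets $\sigma\in L^{4,1}$ suffices, and no law outside $L^4$ does. For this particular class I do not decide the laws in $L^4\setminus L^{4,1}$.

The next theorem extends the self-normalized invariance principle of [EO] to dependent fields.

**Theorem 4 (infinite variance).** *Let $X$ be a martingale difference such that $L(x)=E[X^2\mathbf 1_{|X|\le x}]$ is slowly varying. Put*
$$v_x=E(X^2\mathbf 1_{|X|\le x}|\mathcal F_0)/L(x).$$
*Assume that $v_x\to v$ in probability as $x\to\infty$, and that $v_x\le Y^2$ for all large $x$, where $\|Y\|_{\mathbf t}<\infty$. Let $\mathcal A$ be $\mathbf t$-bracketed, let $\eta=E(v|\mathcal I)$, and choose $b_n\to\infty$ with $NL(b_n)/b_n^2\to1$. Then*
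$$(S_n/b_n,\ U_n^2/b_n^2)\Rightarrow(\sqrt\eta\,W,\eta),$$
*with $W$ independent of $\eta$. If $\eta>0$ a.s., in particular if the action is ergodic, then $S_n/U_n\Rightarrow W$.*

For example, let $X=w\xi$. Here $w\ge0$ is $\mathcal F_0$-measurable with $0<\|w\|_{\mathbf t}<\infty$. The variable $\xi$ is $\mathcal F_e$-measurable, independent of $\mathcal F_0$, centered, and in the domain of attraction of the normal law, so its truncated second moment $L_\xi$ is slowly varying. Then $w^2L_\xi(x/w)/L_\xi(x)\to w^2$, and by Potter's bound this ratio is at most $2(1+w)^2$ for large $x$. So Theorem 4 applies with $v=w^2/Ew^2$. The case $w=1$ is the invariance principle in [EO, Theorem 2].

Finally we leave the martingale setting. Let $P_j=E(\cdot|\mathcal F_{j+e})-E(\cdot|\mathcal F_j)$.

**Theorem 5.** *Let $X=\sum_jP_jX$ in $L^2$, and put $D^j=(P_jX)\circ T^{-j}$. Assume one of the following:*

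*(a) $\mathcal A$ is $\mathbf t$-covered and $\sum_j\|D^j\|_{\mathbf t}<\infty$;*

*(b) $\mathcal A$ is $\mathbf t$-bracketed and $\sum_j\|E((D^j)^2|\mathcal F_0)^{1/2}\|_{\mathbf t}<\infty$.*

*Then $N^{-1/2}S_n\Rightarrow E(D^2|\mathcal I)^{1/2}\,W$, where $D=\sum_jD^j$ and the two factors are independent.*

*In particular, let $X$ be a centered square-integrable function of an i.i.d. field. Let $X^{*j}$ be obtained by replacing the input at site $j$ by an independent copy. If $\mathcal A$ is $\mathbf t$-covered and $\sum_j\|X-X^{*j}\|_{\mathbf t}<\infty$, then $N^{-1/2}S_n\Rightarrow(\sum_kEX_0X_k)^{1/2}W$.*

Hölder's inequality gives $K_Y(t)\le t^{1/2-1/p}\|Y\|_p$. Hence $\sum_j\|X-X^{*j}\|_p<\infty$ suffices in the following cases.

* For every VC class, any $p>2$ will do, where [EVW] needs $p>2(V-1)$.
* For $H(\epsilon)=O(\epsilon^{-2r})$ with $r<1$, any $p>2/(1-r)$ will do, where [EVW] needs exponential moments.

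**Sources of the methods.** Chaining with truncation is due to Bass [Ba]; see [Ni] for martingale versions. Quantile functionals were combined with bracketing, for mixing sequences, in [DMR]. The exponential supermartingale behind (5) is from [BT]. The construction for Theorem 2(b) adapts the binary-search adversary for thresholds in online learning; see [Li, BP].

## 3. The functional $\|\cdot\|_{\mathbf t}$

For $0<t\le1$,
$$K_Y(t)^2=\min_{c\ge0}\{ct+E(Y^2-c)_+\},\tag{2}$$
with the minimum attained at $c=Q_Y(t)^2$. By Jensen's inequality, replacing $Y$ by $E(Y^2|\mathcal G)^{1/2}$ or by $E(Y|\mathcal G)$ does not increase $K_Y$.

Also $K_Y(t)^2\ge tEY^2$. So $0<\|Y\|_{\mathbf t}<\infty$ forces $\sum2^{k/2}t_k^{1/2}<\infty$, and $W$ exists in $C(\mathcal A)$ in Theorems 1, 4 and 5.

Put $I_k=(t_{k+1},t_k]$ and $\alpha_k=\int_{I_k}Q_Y^2$. Since $\alpha_k^{1/2}\le K_Y(t_k)\le\sum_{j\ge k}\alpha_j^{1/2}$,
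$$\sum_k2^{k/2}\alpha_k^{1/2}\le\|Y\|_{\mathbf t}\le4\sum_k2^{k/2}\alpha_k^{1/2}.\tag{3}$$

**Proof of Corollary 3 from Theorems 1 and 2.** (i) Quadrants are $\boldsymbol\ell$-bracketed. VC classes have polynomial covering numbers [vdVW, Theorem 2.6.4], so they are $\boldsymbol\ell$-covered. We show that $\|Y\|_{\boldsymbol\ell}<\infty$ is equivalent to (1).

Let $x_k=2^{2^k}$ and $\tau_k=E[Y^2\mathbf 1_{Y>x_k}]$. By (2) with $c=x_k^2$,
$$K_Y(\ell_{k+2})^2\le2x_k^{-2}+\tau_k.$$
For large $k$ we have $P(Y>x_k)\le\ell_k$, and so $\tau_k\le K_Y(\ell_k)^2$. Thus $\|Y\|_{\boldsymbol\ell}<\infty$ if and only if $\sum2^{k/2}\tau_k^{1/2}<\infty$. This is equivalent to (1), because $\int_{x_k}^{x_{k+1}}dx/(x\sqrt{\log x})$ is a constant multiple of $2^{k/2}$.

As in (3), it is also equivalent to $\sum2^{k/2}\beta_k^{1/2}<\infty$, where $\beta_k=\tau_k-\tau_{k+1}$. The logarithmic moment is finite exactly when $\sum2^kk^{1+\delta}\beta_k<\infty$. For $\delta>0$, apply Cauchy–Schwarz. For $\delta=0$, take a law with $\beta_k=2^{-k}(k\log k)^{-2}$ for large $k$.

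(ii) These classes are exactly the $\mathbf t$-bracketed ones for $t_k=2^{-k/r}$. We have $2^{k/2}t_k^{1/2}=t_k^{1/p}$ and
$$(t_k-t_{k+1})Q_Y(t_k)^2\le\alpha_k\le t_kQ_Y(t_{k+1})^2.$$
By (3), $\|Y\|_{\mathbf t}<\infty$ if and only if $\sum t_k^{1/p}Q_Y(t_k)<\infty$. This is equivalent to finiteness of
$$\int_0^1u^{1/p-1}Q_Y(u)\,du=p\int_0^\infty P(Y>x)^{1/p}dx.\qquad∎$$

## 4. Maximal inequalities

For a bounded Borel function $f$ on $[0,1]^d$, extended by zero, let $f[i]$ be its average over $R_i/n$. Put
$$Z_n^D(f)=N^{-1/2}\sum_{i\in\Lambda_n}f[i]\,D_i .$$
We identify sets with their indicators, so $Z_n^X(A)=N^{-1/2}S_n(A)$. All suprema below are measurable, since the coefficient vectors lie in the separable space $\mathbb R^{\Lambda_n}$. Constants $C$ depend only on the constant in the entropy bound.

**Lemma 6.** *Let $\mathcal G$ be a family of at most $\exp(C2^k)$ functions with $|f|\le1$ and $\int|f|\le2t_k$. For every $Y\in L^2$,*
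$$E\max_{f\in\mathcal G}\frac1N\sum_i|f[i]|\,Y_i^2\le2K_Y(t_k)^2.\tag{4}$$
*If $D\in L^2$ is a martingale difference, then*
$$E\max_{\mathcal G}|Z_n^D(f)|\le C2^{k/2}K_D(t_k).\tag{5}$$
*If moreover $|D|\le2a\sqrt N$ and $E(D^2|\mathcal F_0)\le Y^2$, then*
$$E\max_{\mathcal G}|Z_n^D(f)|\le C\big(2^ka+K_Y(t_k)^2/a\big).\tag{6}$$

*Proof.* For every $c\geq 0$ and $f\in\mathcal G$, the average in (4) is at most $2ct_k+N^{-1}\sum_i(Y_i^2-c)_+$. Take expectations and use (2).

Let $\xi_i=N^{-1/2}f[i]D_i$, and put
$$V(f)=\sum_iE(\xi_i^2|\mathcal F_i),\qquad V'(f)=\sum_i\xi_i^2.$$
The inequality $e^{x-x^2/2}\le1+x+x^2/2$ holds for all real $x$. Conditioning successively in lexicographic order gives, for $\theta>0$,
$$E\exp\Big(\pm\theta Z_n^D(f)-\tfrac{\theta^2}2\big(V(f)+V'(f)\big)\Big)\le1.$$
Sum over $f$ and the two signs, and apply Jensen's inequality:
$$E\max_{\mathcal G}|Z_n^D(f)|\le\frac{\log(2|\mathcal G|)}\theta+\frac\theta2E\max_{\mathcal G}\big(V(f)+V'(f)\big).$$
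Since $f[i]^2\le|f[i]|$, (4) and the remark after (2) bound the last expectation by $4K_D(t_k)^2$. Optimizing in $\theta$ proves (5).

For (6), take $\theta=1/(2a)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $E\exp(\pm\theta Z_n^D(f)-\theta^2V(f))\le1$. Conclude in the same way, using (4) for $Y$. ∎

For $A\in\mathcal A$, fix an approximating set $\pi_kA$ at each level $k$. In the bracketed case, take the lower set of a bracket containing $A$. Since $t_0=1$, we may take $\pi_0A=\emptyset$.

**Proposition 7.** *Let $D\in L^2$ be a martingale difference, and put $\Delta_{n,m}=E\sup_{\mathcal A}|Z_n^D(A)-Z_n^D(\pi_mA)|$.*

*(a) If $\mathcal A$ is $\mathbf t$-covered, then $\Delta_{n,m}\le C\sum_{k\ge m}2^{k/2}K_D(t_k)$.*

*(b) Let $\mathcal A$ be $\mathbf t$-bracketed and $E(D^2|\mathcal F_0)\le Y^2$, where $0<\|Y\|_2<\infty$. With $a_k=2^{-k/2}K_Y(t_k)$,*
$$\Delta_{n,m}\le C\sum_{k\ge m}2^{k/2}K_Y(t_k)+\frac2{a_m}E\big[D^2\mathbf 1_{|D|>a_m\sqrt N}\big].$$

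*In particular, taking $m=0$, $E\sup_{\mathcal A}|Z_n^D|$ is at most $C\|D\|_{\mathbf t}$ in case (a) and $C\|Y\|_{\mathbf t}$ in case (b).*

*Proof.* As $A$ varies, the functions $g_{k,A}=\mathbf 1_{\pi_{k+1}A}-\mathbf 1_{\pi_kA}$ form a family as in Lemma 6.

(a) For fixed $n$ we have $Z_n^D(\pi_kA)\to Z_n^D(A)$. Telescope and apply (5).

(b) The numbers $a_k$ decrease to zero. Put
$$D^{[k]}=D\mathbf 1_{|D|\le a_k\sqrt N}-E\big(D\mathbf 1_{|D|\le a_k\sqrt N}\,\big|\,\mathcal F_0\big),\qquad Z^k=Z_n^{D^{[k]}}.$$
Because $E(D|\mathcal F_0)=0$,
$$E\sup_{A}|(Z_n^D-Z^m)(A\setminus\pi_mA)|\le2\sqrt N\,E\big[|D|\mathbf 1_{|D|>a_m\sqrt N}\big].$$
This is at most the last term of the claimed bound.

Since $|Z^k(A\setminus\pi_kA)|\le2Na_k\to0$, telescoping gives
$$Z^m(A\setminus\pi_mA)=\sum_{k\ge m}\Big\{Z^k(g_{k,A})+(Z^k-Z^{k+1})(A\setminus\pi_{k+1}A)\Big\}.$$
By (6) with $a=a_k$, the first term in braces has expected absolute supremum at most $C2^{k/2}K_Y(t_k)$.

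For the second term, let $h=|D|\mathbf 1_{a_{k+1}\sqrt N<|D|\le a_k\sqrt N}$ and $\bar h=E(h|\mathcal F_0)$. Then
$$|D^{[k]}-D^{[k+1]}|\le(h-\bar h)+2\bar h,\qquad \bar h\le \frac{Y^2}{a_{k+1}\sqrt N}.$$
Let $B=A^+\setminus A^-$ for the bracket of $A$ at level $k+1$. Since $A\setminus\pi_{k+1}A\subset B$,
$$|(Z^k-Z^{k+1})(A\setminus\pi_{k+1}A)|\le Z_n^{h-\bar h}(B)+\frac2{a_{k+1}N}\sum_i\mathbf 1_B[i]\,Y_i^2 .$$
The martingale difference $h-\bar h$ is bounded by $a_k\sqrt N$ and has conditional variance at most $Y^2$. Apply (6) at level $k$ and (4) at level $k+1$. The expected maximum over $B$ of the right side is at most
$$C2^{k/2}K_Y(t_k)+4K_Y(t_{k+1})^2/a_{k+1}\le C2^{k/2}K_Y(t_k).$$
Summing over $k$ completes the proof. ∎

## 5. Proofs of the limit theorems

We use the following martingale central limit theorem [HH, Corollary 3.1 and the remarks after it]. If a square-integrable martingale-difference array satisfies Lindeberg's condition, and the sum of its conditional variances tends in probability to a constant $c$, then its row sums converge in law to $\mathcal N(0,c)$.

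**Lemma 8.** *Let $D^{(n)}\in L^2$ be martingale differences such that $E((D^{(n)})^2|\mathcal F_0)\to v$ in $L^1$ and*
$$E\big[(D^{(n)})^2\mathbf 1_{|D^{(n)}|>\delta\sqrt N}\big]\to0\quad\text{for all }\delta>0.\tag{7}$$
*Put $\eta=E(v|\mathcal I)$ and $Z_n=Z_n^{D^{(n)}}$. Then the finite-dimensional laws of $(Z_n,\eta)$ converge to those of $(\sqrt\eta\,W,\eta)$, with $W$ independent of $\eta$.*

*Proof.* Fix a bounded Borel $f$. We first show that
$$N^{-1}\sum_if[i]^2v_i\to\eta\|f\|_2^2\quad\text{in }L^1.\tag{8}$$
For step functions on finitely many boxes, this is the mean ergodic theorem. Averaging over cells is an $L^2$ contraction. Hence replacing $f$ by $g$ changes either side by at most $\|v\|_1\|f-g\|_2\|f+g\|_2$ in $L^1$, and (8) follows by density. Consequently the sum $V_n$ of the conditional variances of $Z_n(f)$ tends to $\eta\|f\|_2^2$ in $L^1$.

Averaging $v_i$ over $\{-n,\dots,-1\}^d$ shows that $\eta$ has an $\mathcal F_0$-measurable version. Let $\delta>0$, and let $G\in\sigma(\eta)$ have positive probability and lie in $\{\eta>\delta\}$. Under $P(\cdot|G)$, the summands of $Z_n(f)/\sqrt\eta$ are martingale differences. They satisfy Lindeberg's condition by (7), and their conditional variances sum to $V_n/\eta\to\|f\|_2^2$. So $Z_n(f)/\sqrt\eta\Rightarrow\mathcal N(0,\|f\|_2^2)$ under every such $P(\cdot|G)$.

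Moreover $E[\mathbf 1_{\eta=0}Z_n(f)^2]=E[\mathbf 1_{\eta=0}V_n]\to0$. Letting $\delta\downarrow0$ gives the joint convergence of $(Z_n(f),\eta)$. Linearity in $f$ and the Cramér–Wold device finish the proof. ∎

For tightness, define
$$\operatorname{osc}_m(Z)=\sup\{|Z(A)-Z(B)|:A,B\in\mathcal A,\ \pi_mA=\pi_mB\}.$$
Each $\pi_m$ takes finitely many values. By the finite-partition criterion [vdVW, Theorems 1.5.4 and 1.5.6], finite-dimensional convergence together with
$$\lim_m\limsup_nE\operatorname{osc}_m(Z_n)=0\tag{9}$$
implies weak convergence in the supremum norm. Our processes and their limits lie in the closed subspace $C(\mathcal A)$, so the convergence holds there.

**Proof of Theorem 1.** Apply Lemma 8 with $D^{(n)}=X$ and $v=\sigma^2$. Proposition 7, with $Y=\sigma$ in case (b), gives (9). The ergodic theorem gives $U_n^2/N\to E(X^2|\mathcal I)$ in $L^1$. Finally, $E(X^2|\mathcal I)=E(\sigma^2|\mathcal I)$: by truncation and orthogonality, the averages of the martingale difference $X^2-\sigma^2$ tend to zero in $L^1$. ∎

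**Proof of Theorem 4.** Slow variation, Potter's bound and dominated convergence give
$$xE[|X|\mathbf 1_{|X|>x}]\le\sum_{j\ge0}2^{-j}\big(L(2^{j+1}x)-L(2^jx)\big)=o(L(x)).\tag{10}$$
Put
$$m_n=E(X\mathbf 1_{|X|\le b_n}|\mathcal F_0)=-E(X\mathbf 1_{|X|>b_n}|\mathcal F_0),\qquad D^{(n)}=\frac{\sqrt N}{b_n}\big(X\mathbf 1_{|X|\le b_n}-m_n\big).$$
By (10), $\gamma_n:=Nb_n^{-1}E[|X|\mathbf 1_{|X|>b_n}]\to0$. Hence
$$E\sup_{\mathcal A}|S_n/b_n-Z_n^{D^{(n)}}|\le2\gamma_n\to0.$$

The conditional variance of $D^{(n)}$ is $Nb_n^{-2}(L(b_n)v_{b_n}-m_n^2)$. It is at most $2Y^2$ for large $n$. It tends to $v$ in $L^1$, because $v_x\to v$ in $L^1$ by domination, and $|m_n|\le b_n$ gives $Nb_n^{-2}Em_n^2\le\gamma_n$.

For $0<\delta<1$,
$$N^{-1}E(D^{(n)})^4\le16Nb_n^{-2}\big(\delta^2L(b_n)+L(b_n)-L(\delta b_n)\big)\to16\delta^2 .$$
So the left side tends to zero, which implies (7). Lemma 8 and Proposition 7(b), applied with $\sqrt2\,Y$, now give $(S_n/b_n,\eta)\Rightarrow(\sqrt\eta\,W,\eta)$.

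It remains to show that $U_n^2/b_n^2\to\eta$ in probability. Fix $\delta>0$. By (10), $NP(|X|>\delta b_n)\to0$. So with probability tending to one,
$$U_n^2/b_n^2=b_n^{-2}\sum_iX_i^2\mathbf 1_{|X_i|\le\delta b_n}.$$
The sum of the conditional expectations of these terms is $b_n^{-2}L(\delta b_n)\sum_iv_{\delta b_n}\circ T^i$, which tends to $\eta$ in $L^1$. By orthogonality, the difference of the two sums has second moment at most $\delta^2NL(\delta b_n)/b_n^2\to\delta^2$. Let $\delta\downarrow0$. ∎

**Proof of Theorem 5.** Each $D^j$ is a martingale difference, and $\sum_j\|D^j\|_2<\infty$ under either hypothesis. We have
$$Z_n^X=\sum_jZ_n^{D^j}\circ T^j.$$
By Proposition 7 and stationarity, each summand satisfies (9). Its expected oscillation is bounded, uniformly in $n$ and $m$, by a constant times the $j$-th term of the assumed series. Hence $Z_n^X$ satisfies (9).

For bounded Borel $f$, orthogonality gives
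$$\|Z_n^{D^j}(f)\circ T^j-Z_n^{D^j}(f)\|_2\le\|D^j\|_2\,\|f(\cdot-j/n)-f\|_{L^2(\mathbb R^d)}.$$
By continuity of translations and dominated convergence, $\|Z_n^X(f)-Z_n^D(f)\|_2\to0$. Lemma 8 applied to $D$ proves the first assertion.

In the i.i.d. case, let $\mathcal F_i$ be generated by the inputs at sites $j<_{\rm lex}i$. The $P_j$ are mutually orthogonal projections. The identity $X=\sum P_jX$ holds for centered functions of finitely many inputs, and hence for all centered $X\in L^2$.

Since $P_jX=E(X-X^{*j}|\mathcal F_{j+e})$, we have $\|D^j\|_{\mathbf t}\le\|X-X^{*j}\|_{\mathbf t}$, so (a) holds. The action is ergodic, and summing $EX_0X_k=\sum_jE[D^jD^{j-k}]$ over $k$ gives $ED^2$. ∎

## 6. Proof of Theorem 2

Fix $\nu$. Let $Q=Q_Y$ for a variable $Y$ of law $\nu$, and put $s^2=\int_0^1Q^2$. The idea is to place the large values of $\sigma$ in small cells, arranged so that a single set of the class collects exactly those cells whose sums are positive.

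### 6.1. Designs

A **design** consists of:

* disjoint Borel sets $E_1,\dots,E_M\subset(0,1]$ of positive measure $|E_m|$;
* for each $b\in\{0,1\}^M$, a Borel set $A_b\subset[0,1]^d$ and pairwise disjoint open *cells* $C_1(b),\dots,C_M(b)\subset[0,1]^d$.

These must satisfy three conditions.

1. $\lambda(C_m(b))\ge|E_m|$.
2. $C_m(b)\subset A_b$ if $b_m=1$, and $C_m(b)\cap A_b=\emptyset$ if $b_m=0$.
3. The design is either *static* or *adaptive*. Static means that the cells do not depend on $b$. Adaptive means that $C_m(b)$ depends only on $b_1,\dots,b_{m-1}$ and lies in the slab $\{y_{m-1}<x_1<y_m\}$, for fixed $y_0<\dots<y_M$.

The *score* of the design is
$$\kappa=\sum_mw_m^{1/2},\qquad w_m=\int_{E_m}Q^2.$$
Its *test sets* are the sets $\frac12(x+A_b)$ with $x\in[0,1]^d$ and $b\in\{0,1\}^M$.

**Lemma 9.** *There is $c_d>0$ with the following property. For every design with score $\kappa>0$, there are an integer $n$, a $\nu$-field, and a random test set $B$ taking finitely many values, such that*
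$$P\big(n^{-d/2}S_{2n}(B)\ge\kappa/4-6s\big)\ge c_d .$$

*Proof.* **Discretization.** Let $N_m=\lfloor N|E_m|/2\rfloor$. The cells are open and finite in number. So for all large $n$ we can choose sets $\Gamma_m(b)\subset\Lambda_n$ of $N_m$ sites $u$ with $\overline{R_u}/n\subset C_m(b)$. We make the choice depend only on $m$ and the set $C_m(b)$.

**Blocks.** Give each site $i\in\mathbb Z^d$, all independently, a marker that is present with probability $1/N$, a uniform variable $V_i$, and a fair sign $\varepsilon_i$. Call $z$ *good* if it is marked and no other site at sup-distance less than $n$ is marked.

The blocks $z+\Lambda_n$ with $z$ good are disjoint. For $n\ge2$, the probability $p$ that a given site is good satisfies
$$4^{-2^d}\le Np\le1,$$
because $(1-1/N)^N\ge1/4$.

**Amplitudes.** Put $p_m=pN_m\le|E_m|/2$ and $p_0=1-\sum_{m\ge1}p_m\ge1/2$. For $m\geq1$ let $\mu_m$ be the uniform law on $E_m$. Define $\mu_0$ by requiring
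$$\sum_{m=0}^Mp_m\mu_m=\text{Lebesgue measure on }(0,1].$$
Then $\mu_0$ is a probability measure with density at most $2$. For $0\le m\le M$, choose a measurable $g_m$ such that the law of $g_m(V_0)$ is the image of $\mu_m$ under $Q$.

**The field.** In each good block $z+\Lambda_n$, carry out the following steps for $m=1,\dots,M$. Give *type* $m$ to the sites of $z+\Gamma_m(b)$; this set is determined by $b_1,\dots,b_{m-1}$. Then put
$$G_m=N^{-1/2}\sum_{i\in z+\Gamma_m(b)}g_m(V_i)\varepsilon_i,\qquad b_m=\mathbf 1_{G_m>0}.$$
All remaining sites of $\mathbb Z^d$ get type $0$. Define
$$\sigma_i=g_{{\rm type}(i)}(V_i),\qquad X_i=\sigma_i\varepsilon_i.$$
The construction commutes with shifts. Let $\mathcal F_i$ be generated by all markers, all $V_j$, and the signs $\varepsilon_j$ with $j<_{\rm lex}i$.

For a static design, types depend only on the markers. For an adaptive design, consider a site of a good block. If its rescaled closed cube lies in no slab, its type is $0$. If it lies in the $m$-th slab, its type is $m$ or $0$, and the choice is determined by variables in earlier slabs. Those sites have strictly smaller first coordinate.

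In both cases ${\rm type}(0)$ is $\mathcal F_0$-measurable and independent of $V_0$. For $m\ge1$, summing over the possible positions of $0$ in its block gives
$$P({\rm type}(0)=m)=p\sum_{u\in\Lambda_n}P(u\in\Gamma_m(b))=p_m.$$
Therefore $\sigma_0$ has law exactly $\nu$, and $X$ is a $\nu$-field.

**The lower bound.** The events $\{z\text{ is good}\}$ for $z\in\{0,\dots,n-1\}^d$ are disjoint, with total probability $Np$. On such an event take $B=\frac12(z/n+A_b)$, where $b$ is the word produced in that block. Otherwise take any fixed test set.

Condition on $z$ being good. By property 2,
$$N^{-1/2}S_{2n}(B)=\sum_m(G_m)_++F,$$
where $F$ is the contribution of the type $0$ sites of the block.

For each word $\beta$, the event $\{b=\beta\}$ depends only on the variables at $z+\bigcup_m\Gamma_m(\beta)$. Given this event, the variables at the other sites of the block are still independent with their original laws. Hence
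$$EF^2\le Eg_0(V_0)^2\le2s^2.$$

Each step uses $N_m$ sites not examined before. So the $G_m$ are independent, and $G_m$ is distributed as $N^{-1/2}$ times a sum of $N_m$ i.i.d. symmetric variables of variance $w_m/|E_m|$. It follows that $\operatorname{Var}\sum_m(G_m)_+\le s^2$. By the central limit theorem and boundedness in $L^2$,
$$E\sum_m(G_m)_+\longrightarrow\frac{\kappa}{2\sqrt\pi}>\frac\kappa4\qquad(n\to\infty).$$

Fix $n$ so large that this mean exceeds $\kappa/4$. The deviation of $N^{-1/2}S_{2n}(B)$ from it has $L^2$ norm at most $3s$. Chebyshev's inequality proves the lemma with $c_d=\frac34\,4^{-2^d}$. ∎

**Lemma 10.** *If $\mathcal A$ contains the test sets of designs with arbitrarily large scores, then some $\nu$-field is unbounded over $\mathcal A$.*

*Proof.* By Lemma 9 there are independent systems, indexed by $j\ge1$, carrying $\nu$-fields $X^{(j)}$ and random sets $B_j\in\mathcal A$, such that
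$$P\big(n_j^{-d/2}S^{(j)}_{2n_j}(B_j)\ge4^j\big)\ge c_d$$
for suitable integers $n_j$. Let $(J_i)$ be i.i.d. labels, independent of these systems, with $P(J_i=j)=2^{-j}$. Put $X_i=X_i^{(J_i)}$. Let $\mathcal F_i$ be generated by all the labels and all the $\mathcal F_i^{(j)}$. Then $X$ is a $\nu$-field.

Fix $j$ and write $c_i=\lambda(2n_jB_j\cap R_i)\in[0,1]$. These weights depend only on system $j$. We have
$$S_{2n_j}(B_j)-2^{-j}S^{(j)}_{2n_j}(B_j)=\sum_ic_i(\mathbf 1_{J_i=j}-2^{-j})X_i^{(j)}+\sum_ic_i\mathbf 1_{J_i\ne j}X_i^{(J_i)} .$$
Given system $j$, the first sum has independent centered terms, and the second is a sum of martingale differences. Each sum therefore has second moment at most $(2n_j)^ds^2$. By Chebyshev's inequality,
$$P\big(n_j^{-d/2}S_{2n_j}(B_j)\ge2^{j-1}\big)\ge c_d-O(4^{-j}).\qquad∎$$

It remains to construct designs with large scores. Recall that $I_k=(t_{k+1},t_k]$ and $\alpha_k=\int_{I_k}Q^2$. By Lyapunov's convexity theorem, $I_k$ can be partitioned into any prescribed finite number of Borel sets that have equal measure and equal integral of $Q^2$. We call this an *equal split*.

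### 6.2. General scales: part (a)

Divide $I_k$ into $2^k$ intervals $I_{k,l}$ of equal length. Let $\mathcal A_{\mathbf t}$ consist of the sets
$$\tfrac12\big(x+F\times(0,1]^{d-1}\big),$$
where $x\in[0,1]^d$ and $F$ is a finite union of intervals $I_{k,l}$.

**The class is $\mathbf t$-bracketed.** Fix $k$, and let $F'$ be the part of $F$ formed by intervals of level less than $k$. There are at most $2^{2^k}$ possibilities for $F'$, and
$$F'\subset F\subset F'\cup(0,t_k].$$
Partition the range of $x$ into cubes of side at most $h$. For each cube and each $F'$, form a bracket as follows. The lower set is the intersection, over $x$ in the cube, of the sets built from $F'$. The upper set is the union, over $x$ in the cube, of the sets built from $F'\cup(0,t_k]$.

The difference lies in the union of a box of volume $2^{-d}t_k$ and the $h$-neighborhoods, in the sup-distance, of the boundaries of at most $2^k$ boxes. Its measure is thus at most $t_k/2+C_d2^kh$. Take $h=2^{-k-1}t_k/C_d$. The number of brackets is at most $2^{2^k}\lceil1/h\rceil^d=\exp(O(2^k))$, by the assumption on $\mathbf t$.

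**The designs.** For $k\le K$, take an equal split of $I_k$ into $2^k$ sets. Assign to them the cells $\operatorname{int}(I_{k,l})\times(0,1)^{d-1}$. Let $A_b$ be the union of the boxes $I_{k,l}\times(0,1]^{d-1}$ selected by $b$.

This is a static design with test sets in $\mathcal A_{\mathbf t}$. Its score is $\sum_{k\le K}2^{k/2}\alpha_k^{1/2}$, which tends to infinity by (3). Lemma 10 applies. ∎

### 6.3. Quadrants: part (b)

Take $\mathbf t=\boldsymbol\ell$, $K\ge3$ and $M=2^{K-2}-1$. For $3\le k\le K$, take an equal split of $I_k$ into $2^{k-3}$ sets, and label them $E_m$ with $2^{k-3}\le m<2^{k-2}$. For these $m$,
$$|E_m|\le2^{1-2^k}\le2^{-3m}\le6^{-m}.$$

Define open intervals indexed by binary words as follows. Let $H_\emptyset=(0,1)$, and let $H_{\beta0}$ and $H_{\beta1}$ be the left and right thirds of $H_\beta$. Write $H^{\rm mid}_\beta$ for the open middle third of $H_\beta$. Put
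$$C_m(b)=(1-2^{1-m},\,1-2^{-m})\times H^{\rm mid}_{b_1\dots b_{m-1}}\times(0,1)^{d-2},$$
$$A_b=\{x\in[0,1]^d:x_2\le\theta_b\},$$
where $\theta_b$ is the midpoint of $H_b$.

Then $\lambda(C_m(b))=6^{-m}$. The point $\theta_b$ lies to the right of $H^{\rm mid}_{b_1\dots b_{m-1}}$ if $b_m=1$, and to its left if $b_m=0$. So this is an adaptive design. Its score is $\sum_{k=3}^K2^{(k-3)/2}\alpha_k^{1/2}$, which tends to infinity by (3).

The test sets are boxes, so Lemma 10 gives a $\nu$-field that is unbounded over boxes. The value of $S_n$ on a box is a signed sum of its values on $2^d$ quadrants. Hence the field is unbounded over quadrants. ∎

### 6.4. Convex sets: part (c)

Let $u_j=2^{-j}$ and $q_j=Q(u_j)$. Since the fourth moment is infinite, $\sum u_jq_j^4=\infty$. Choose $j_0$ with $\sum_{j\ge j_0}u_j^{1/3}\le1/4$. For large $K$ and $j_0\le j\le K$, put
$$\Sigma_K=\sum_{j=j_0}^Ku_jq_j^4,\qquad\theta_j=\frac{u_jq_j^4}{4\Sigma_K}+u_j^{1/3},\qquad m_j=\big\lfloor(\theta_j^3/u_j)^{1/2}\big\rfloor\ge1 .$$
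Then $\sum\theta_j\le1/2$.

On the circle inscribed in $[0,1]^2$, choose pairwise disjoint arcs: for each $j$, take $m_j$ arcs, each a fraction $\theta_j/m_j$ of the circle. An arc of fraction $h\le1/2$ cuts off an open cap of area $(2\pi h-\sin2\pi h)/8\ge h^3$. The caps are disjoint, and those of index $j$ have area at least $u_j/m_j$.

Use the caps as cells. To those of index $j$ assign the $m_j$ equal subintervals of $(u_j/2,u_j]$. Let $A_b$ be the open disk with the caps having $b_m=0$ removed. It is the intersection of the disk with finitely many half-planes, so it is convex.

This static design has score at least
$$\sum_jq_j\Big(\frac{m_ju_j}2\Big)^{1/2}\ge\frac12\sum_jq_j\theta_j^{3/4}u_j^{1/4}\ge\frac12\,4^{-3/4}\,\Sigma_K^{1/4}\longrightarrow\infty .$$
Lemma 10 completes the proof of Theorem 2. ∎
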